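# Memory in randomly evolving networks: Capacity and critical influx of idiotypic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the window algorithm of Brede and Behn on bit-string graphs with $N=2^d$ vertices and any fixed number of mismatches. The long-lived patterns classified so far carry $O(\log N)$ bits, and their stability is known from simulations and mean-field theory. We prove that, for a wide enough window and large $d$, the network retains $N^{1-\varepsilon}$ bits for a time exceeding every power of $N$. The window need not grow with $d$. On one-mismatch graphs the patterns can consist entirely of idiotype–antiidiotype pairs. We also locate the critical influx. Let $t$ be the upper threshold and $\lambda$ the mean influx per neighbourhood. Memory persists up to $\lambda=t-O(\sqrt t)$, whereas for $\lambda\ge t+2\sqrt{t\ln t}$ every initial state is forgotten in $O(\log N)$ steps. Finally, the same pattern is static or dynamic according to whether $t$ is large or small compared with the logarithm of the coordination number. In the dynamic case isolated clones dominate.

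## I. Introduction

A network of simple units can serve as a memory if its dynamics has many states that outlast the noise. With suitably designed couplings the number of robust states can be very large [1,2]. In the immune system the couplings are dictated by the complementarity of antibodies, and the bone marrow keeps adding random new clones. How much such an idiotypic network [3] can remember is an old question (see, e.g., [4]).

Brede and Behn [5] proposed a minimal model, in which a clone survives if the number of its occupied neighbours lies in a window. Their simulations showed rigid patterns of 2-clusters on one-mismatch graphs, dynamic patterns on two-mismatch graphs, and disorder at high influx. They counted $2\kappa$ rigid patterns, $\kappa$ being the coordination number, and concluded that the capacity in this regime is only logarithmic in the system size. They also conjectured that high connectivity produces isolated clones.

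Schmidtchen, Thüne and Behn [6] explained the observed architectures by pattern modules, which are specified by the positions and values of certain determinant bits. There are at most $3^d$ such choices, so these patterns also carry $O(\log N)$ bits. The same authors found only random behaviour once the influx per neighbourhood exceeds roughly the upper threshold, and they expected ergodicity to break in the thermodynamic limit. A mean-field theory reproduces the statistics of a given module [7], and the model has been applied to self-tolerance [8]. To our knowledge, neither long lifetimes nor the position of the transition have been proved for the stochastic dynamics.

Here we prove both for large systems, and we raise the capacity from $O(\log N)$ to $N^{1-\varepsilon}$ bits. Since a configuration has only $N$ bits, the exponent is optimal up to $\varepsilon$.

Section II defines the model and states the result. Section III derives a criterion for the stability of a pattern, and Sec. IV constructs many patterns that meet it. Section V treats both sides of the critical influx, and Sec. VI the distinction between static and dynamic patterns. Our concern is the scaling with system size, and constants are not optimized.

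## II. The model and the main result

### A. The window algorithm

The base graph $G_d^{(m)}$ has vertex set $V=\{0,1\}^d$. Two strings are linked if they agree in at most $m$ positions, so each has $\kappa=\sum_{i\le m}\binom di$ neighbours. We write $\bar v$ for the complement of a string and $|v|$ for its number of ones. The window is $[t_l,t]$, and $X_s$ is the occupied set after step $s$. A step has two parts.

1. *Influx.* Under rule (I), used in [5], $I$ empty vertices are chosen uniformly and occupied (all of them, if there are fewer). Under rule (P), used in [6–8], each empty vertex is occupied independently with probability $p$.
2. *Selection.* All occupied vertices with fewer than $t_l$ or more than $t$ occupied neighbours are emptied simultaneously.

We put $\lambda=\kappa I/N$ or $\lambda=\kappa p$, respectively.

Call $X\subset V$ *feasible* if each of its vertices has at most $t$ neighbours in $X$. Every $X_s$ with $s\ge1$ is feasible. Counting the links that leave a feasible set gives $(\kappa-t)|X|\le\kappa(N-|X|)$. Hence, for $\kappa\ge10t$,

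$$N-|X|\ge0.45N. \tag{1}$$

A *pattern* is a subset $H\subset V$. The vertices outside $H$ are its *holes*, and occupied holes are *defects*.

### B. Capacity and critical influx

**Theorem 1.** Fix $m\ge1$, $0<\varepsilon<1/2$ and $\alpha\ge1$. There is a constant $C$ such that the following holds under either influx rule whenever $t\ge C$ and $\kappa\ge Ct^2$.

(a) Let $t_l+C\sqrt t\le\lambda\le t-C\sqrt t$. There are a family of at least $2^{N^{1-\varepsilon}}$ patterns and a read-out map $\Phi$ with the following property. If $H$ is in the family and $X_0$ is obtained by keeping each vertex of $H$ independently with probability $1/t$, then

$$\Pr\big[\Phi(X_s)=H\text{ for all }s\le e^{d^\alpha}\big]\ge1-2e^{-d^\alpha}.$$

The patterns can be chosen to consist of singletons only, and for $m=1$ also of 2-clusters only. Under rule (P) one may instead start from $X_0=H$, and then $\kappa\ge Ct$ suffices.

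(b) Let $\lambda\ge t+2\sqrt{t\ln t}$. For any two initial states, the laws of $X_s$ differ by at most $2^{d+1-s}$ in total variation.

For $\alpha>1$ the time $e^{d^\alpha}$ exceeds every power of $N$. Thus, for a window $[1,t]$, the relaxation time drops from superpolynomial to logarithmic at

$$I_c=\frac N\kappa\Big(t+O\big(\sqrt{t\ln t}\big)\Big).$$

We shall use two standard inequalities. A binomial or hypergeometric variable $Y$ with mean $\mu$ obeys [9]

$$\Pr[Y\le\mu-x]\le e^{-x^2/2\mu},\qquad \Pr[Y\ge\mu+x]\le e^{-x^2/2(\mu+x)}. \tag{2}$$

If $f_i\ge0$ are functions of independent variables, each of which enters at most $k$ of the $f_i$, then Finner's inequality [10] states

$$\Big\langle\prod_if_i\Big\rangle\le\prod_i\langle f_i^k\rangle^{1/k}. \tag{3}$$

## III. Controlling the defects

Occupied vertices of $H$ suppress the holes, and empty holes protect $H$. The difficulty is that defects can destroy the clones that should suppress them. The dynamics is neither reversible nor monotone, and for a fixed window only a fraction $O(1/\kappa)$ of $H$ remains occupied.

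We trace each defect back to its causes and sum over the resulting space-time contours, in the spirit of Toom [11]. The passage to a contour of intermediate size follows Aizenman and Lebowitz [12]. Counting by distance from a vertex, as in the next lemma, is familiar from bootstrap percolation on the hypercube [13].

### A. Small sets on the base graph

For positive integers $R$ and $q$ put

$$b=(2mR+1)^m,\quad r=4b,\quad a=4mb^2q(d+1)^{m-1},\quad M=q^R .$$

Let $E(A,B)$ be the number of linked pairs in $A\times B$.

**Lemma.** If $A,B\subset V$ and $|A|\le M$, then

$$E(A,B)\le a|A|+b|B|. \tag{4}$$

*Proof.* Regard $A$ and $B$ as the two sides of a bipartite graph. Repeatedly delete vertices of $A$ of degree at most $a$ and vertices of $B$ of degree at most $b$. If nothing remains, (4) follows. Otherwise nonempty sets $A'$ and $B'$ remain, with degrees above $a$ and $b$, respectively.

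Complement the strings of $B'$, add a fixed element of $A'$ to all strings modulo 2, and read strings as subsets of $\{1,\dots,d\}$. Then $\emptyset\in A'$, and $u,v$ are linked exactly if $|u\triangle v|\le m$. Put $c=b(d+1)^{m-1}$, so that $a=4mbcq$. A set $x$ with $|x|\le2mR$ has at most $c$ partners $y$ with $|y\setminus x|\le m-1$.

Suppose that $A'$ has $\nu$ members of size $\ell\le2m(R-1)$. Each has at least $a-c\ge a/2$ partners that are supersets of size $\ell+m$. A set of size $\ell+m$ has at most $\binom{\ell+m}{m}\le b$ partners of size at most $\ell$. So $B'$ has at least $\nu a/2b$ members $v$ of size $\ell+m$, and each has a partner $w\in A'$ with $\ell<|w|\le\ell+2m$.

For such a pair $|v\setminus w|\le m-1$, so each $w$ serves at most $c$ sets $v$. There are thus at least $\nu a/2bc=2mq\nu$ sets $w$, and at least $q\nu$ of them have the same size. Starting from $\emptyset$ and repeating this $R$ times gives $|A'|>q^R$, a contradiction. ∎

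### B. A criterion for pattern stability

Call $H$ a *$K$-pattern* if each vertex of $H$ has at most $r$ neighbours in $H$ and each hole has at least $K$.

To treat both influx rules, attach independent uniform labels $\omega_s(v)\in[0,1]$ to all $v\in V$ and $s\in\mathbb Z$. We call the influx *admissible* if at each step $s$ it contains all empty vertices with $\omega_s\le p_-$ and only vertices with $\omega_s\le p_+$. For an integer $W\ge2$ define

$$\pi=1-(1-p_-)^{W-1},\qquad \Lambda=2+3W\kappa p_+,$$

$$\delta=\Pr[\mathrm{Bin}(\kappa-3r,p_-)<t_l]+\Pr[\mathrm{Bin}(\kappa,p_+)>t-4r],$$

$$g=\min\Big\{\frac t4,\frac K{20ra}\Big\},\qquad \eta=4e^2\Lambda^2e^{-g}.$$

We assume that $X_0\subset H$ and that $X_0$ contains every $v\in H$ with $\omega_s(v)\le p_-$ for some $-W<s<0$. This covers $X_0=H$ and, by coupling, an independent sample of $H$ of any density at least $\pi$.

A hole is *faulty* at time $s$ if it has at most $t$ neighbours in $X_s$, so that it is not a stable hole in the sense of [5]. Every defect is faulty. A vertex of $H$ is *faulty* if it has a defect as a neighbour.

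**Theorem 2.** Let $H$ be a $K$-pattern, let the influx be admissible, and let $L\ge1$ be an integer. Suppose that

$$W\delta\le\tfrac1{100},\quad K\pi\ge20rt,\quad 4W\kappa^4L^2\le M,\quad\eta\le1. \tag{5}$$

For every $T$ there is an event $\mathcal G$ with $\Pr[\mathcal G^c]\le(T+1)N\eta^L$ such that, for all $s\le T$,

$$\Pr[\mathcal G,\ \text{all vertices of $S$ are faulty at time }s]\le\eta^{|S|}, \tag{6}$$

$$\Pr[\mathcal G,\ u\text{ is a defect at time }s]\le Wp_+\eta. \tag{7}$$

Here $u$ is any hole, and $S$ is any set of at most $L$ vertices with pairwise graph distance at least 3.

The proof occupies the rest of this section. It bounds events that depend on the labels alone. Therefore, if admissibility fails up to time $T$ with some probability, that probability is simply added to $\Pr[\mathcal G^c]$. Note that (5) implies $t\ge4r$ and $K\ge20ra$.

### C. From defects to contours

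Divide time into *blocks* $\{jW,\dots,jW+W-1\}$. A *cell* $(v,j)$ is a vertex together with a block. It is *marked* if one of its $W$ labels is at most $p_+$, which has probability at most $Wp_+$.

A vertex $v\in H$ is a *guard in block $j\ge0$* if two conditions hold.

- (G1) $\omega_s(v)\le p_-$ at some time of block $j-1$ other than the first.
- (G2) At every time of blocks $j-1$ and $j$, at least $t_l$ of the holes adjacent to $v$ have label at most $p_-$, and at most $t-2r$ have label at most $p_+$.

By (G1), a guard is present after the influx at some step of block $j-1$, or belongs to $X_0$ if $j=0$. By (G2), it survives each selection in these two blocks provided it had at most $r$ defect neighbours at the preceding time. Consequently:

(∗) If a guard in block $j$ is empty at a time $s$ of that block, then it had more than $r$ defect neighbours at some time $s'<s$ in block $j-1$ or $j$.

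Let the hole $u$ be faulty at a time $s$ in block $j$. The *parents* of $(u,s)$ are

- the pair $(u,s-1)$, if $u$ was a defect at time $s-1$;
- all pairs $(w,s')$, with $s'<s$ in block $j-1$ or $j$, such that $w$ is a defect at time $s'$ and some common neighbour of $u$ and $w$ is a guard in block $j$.

There are at most $1+2W\kappa^2$ parents. They are faulty themselves, so the definition can be iterated. The *history* of $(u,s)$ consists of this pair and all its ancestors. Its *order* is the number of cells it meets.

Join cells $(v,j)$ and $(v,j+1)$ by a *vertical* bond. Join $(v,j)$ and $(w,j')$ by a *horizontal* bond if $v,w$ are linked and $|j-j'|\le1$. Fix $k$ *root* cells over distinct vertices. A *contour of order $n$* is a set $\Gamma$ of at most $2n$ cells such that

- $\Gamma$ contains the roots, and each connected component of $\Gamma$ contains a root;
- exactly $n$ of its cells lie over holes, all in blocks $j\ge0$.

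A *run* is a maximal vertical segment of $\Gamma$. Let $A_j$ be the set of holes $u$ with $(u,j)\in\Gamma$. A vertex of $H$ is *crowded in block $j$* if it has more than $r$ neighbours in $A_{j-1}\cup A_j$. We say that $\Gamma$ *occurs* if

- (A) the lowest cell of every run without a root is marked;
- (B) for each $j$, every $u\in A_j$ has at most $t$ neighbours that are uncrowded guards in block $j$.

Suppose that the $k$ vertices of $S$ are faulty at time $s$, and take their cells at that time as roots. Replace each vertex of $S\cap H$ by an adjacent defect. By the distance condition this gives $k$ distinct faulty holes. Let their histories together meet $n\ge k$ cells. We claim that a contour of order $n$ occurs.

To construct it, explore the histories from child to parent. Each new cell is reached from an old one either by a vertical bond, or by two horizontal bonds through a cell $(v,j-1)$ where $v$ is a guard in block $j$. Add these at most $n-k$ connecting cells, and the roots over $H$, to the $n$ cells. The result is a contour.

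Property (B) follows from (∗). Indeed, if $(u,s'')$ belongs to one of the histories and $s''$ is in block $j$, then all uncrowded guards in block $j$ adjacent to $u$ are occupied at time $s''$, and $u$ is faulty at that time.

For (A), connecting cells are marked by (G1). In the lowest cell of a rootless run over a hole $w$, take the earliest pair $(w,s')$ of the histories. Then $w$ is a defect at time $s'$. It was not one at time $s'-1$, since $(w,s'-1)$ would be a parent. So $w$ entered with the influx, and $\omega_{s'}(w)\le p_+$. This proves the claim. If $S$ is a single defect, the same argument shows that the lowest cell of the root's run is marked too.

### D. The probability of a contour

Fix a contour of order $n\le M/\kappa^2$ with $\nu$ rootless runs. We show that

$$\Pr[\Gamma\text{ occurs}]\le2(Wp_+)^\nu e^{-gn}. \tag{8}$$

*Most neighbours are uncrowded.* Let $U_j$ be the crowded set and $E_j=E(A_{j-1}\cup A_j,U_j)$. Since $E_j\ge r|U_j|$, the Lemma gives $E_j\le a(|A_{j-1}|+|A_j|)+E_j/4$. Hence $\sum_jE_j\le4an\le Kn/2$.

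Let $Z_j$ consist of the vertices of $H$ that are adjacent to $A_j$ and uncrowded in block $j$. At least $Kn$ links lead from the sets $A_j$ to $H$, and each vertex of $Z_j$ receives at most $r$ from $A_j$. Thus

$$\sum_j|Z_j|\ge\frac{Kn}{2r}.$$

*Their neighbourhoods overlap little.* Call a hole *heavy in block $j$* if it has more than $2a$ neighbours in $Z_j$. The set $Q_j$ of these holes has at most $\kappa|Z_j|\le\kappa^2n\le M$ elements. By the Lemma,

$$E(Q_j,Z_j)\le\tfrac12E(Q_j,Z_j)+b|Z_j|.$$

Hence at most half of the vertices of $Z_j$ have more than $r=4b$ heavy neighbours. Discard them. Discard also those $v\in Z_j$ with $(v,j-1)\in\Gamma$, at most $n$ in total. The set $Z$ of remaining pairs $(v,j)$ satisfies

$$|Z|\ge\frac{Kn}{4r}-n\ge\frac{Kn}{5r}.$$

*Many of them are guards.* For $(v,j)\in Z$, call a neighbour of $v$ *free* if it lies outside $H\cup Q_j\cup A_{j-1}\cup A_j$. At least $\kappa-3r$ neighbours are free. Call $(v,j)$ *calm* if, at every time of blocks $j-1$ and $j$, at least $t_l$ free neighbours have label at most $p_-$ and at most $t-4r$ have label at most $p_+$. Calmness implies (G2), since at most $2r$ adjacent holes are not free. It fails with probability at most $2W\delta\le1/50$.

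A given label is relevant for two values of $j$, and for at most $2a$ vertices $v$ in each. Apply (3) with $k=4a$ to the functions that equal $1$ if $(v,j)$ is calm and $50^{1/4a}$ otherwise. By Markov's inequality, the probability that at least half of $Z$ is not calm is at most

$$\big(2/\sqrt{50}\big)^{|Z|/4a}\le e^{-Kn/20ra}\le e^{-gn}.$$

Now condition on the labels of all holes, with at least half of $Z$ calm. The calm pairs satisfy (G1) independently with probability $\pi$. The number of guards among them is therefore binomial, with mean at least $K\pi n/10r\ge2tn$. By (2), it is at most $tn$ with probability at most $e^{-tn/4}\le e^{-gn}$.

Property (B) allows at most $tn$ guards in $Z$. It thus implies an event of probability at most $2e^{-gn}$ which depends only on labels in cells outside $\Gamma$. Property (A) depends only on labels inside $\Gamma$ and has probability at most $(Wp_+)^\nu$. This proves (8).

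### E. The sum over contours

Give vertical bonds weight $1$ and horizontal bonds weight $Wp_+$. The weights at a cell add up to $\Lambda$. Every contour has a spanning forest, with one root in each tree, that uses all its vertical bonds and exactly $\nu$ horizontal ones. The product of the weights in this forest is $(Wp_+)^\nu$.

Let $F_i$ be the total weight of the trees of depth at most $i$ rooted at a given cell, with an extra factor $1/e\Lambda$ per cell. Then $F_0=1/e\Lambda$ and $F_{i+1}\le e^{\Lambda F_i}/e\Lambda$. By induction $F_i\le1/\Lambda\le1$ for all $i$. The sum of $(Wp_+)^\nu$ over the contours of order $n$ with given roots is therefore at most $(e\Lambda)^{2n}$. With (8) we obtain, for any $n_0\ge1$,

$$\Pr\big[\text{a contour of order in }[n_0,M/\kappa^2]\text{ occurs}\big]\le\sum_{n\ge n_0}2(\eta/4)^n\le\eta^{n_0}. \tag{9}$$

Let $\mathcal G$ be the event that all histories of pairs with $s\le T$ have order at most $L$. If $\mathcal G$ fails, take an earliest pair whose history has larger order. The histories of its parents have order at most $L$, so its own order is at most

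$$1+(1+2W\kappa^2)L\le4W\kappa^2L\le M/\kappa^2 .$$

Summing (9) over at most $(T+1)N$ roots gives the bound on $\Pr[\mathcal G^c]$.

On $\mathcal G$, the contour constructed from $S$ has order between $|S|$ and $L^2\le M/\kappa^2$. Hence (9) gives (6). For a single defect the additional marked cell contributes a factor $Wp_+$, which gives (7). This completes the proof of Theorem 2. ∎

## IV. The long-lived patterns

In a pattern module [6] the occupation depends on the determinant bits alone. We let the boundary of the occupied region depend on the remaining bits as well. The freedom used here, one choice for each complementary pair in a middle layer, is the one that yields many self-dual monotone Boolean functions in the classical construction. Throughout, $\beta=(\varepsilon/3)^m$ and $d$ is large.

### A. Patterns of singletons

Write a vertex as $(y,z)$, where $y$ has length $2h+m$ and $h$ is the largest integer with $2h+m+1\le\varepsilon d$. For any Boolean function with $f(\bar z)=1-f(z)$ put

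$$H_f=\{(y,z):|y|\le h-1+f(z)\}. \tag{10}$$

The function $f$ carries $2^{d-2h-m-1}\ge N^{1-\varepsilon}$ free bits.

The set $H_f$ contains no link. For two of its vertices, $y$ and $y'$ have at least $2h+m-|y|-|y'|\ge m$ common zeros. A link would thus require $|y|=|y'|=h$ and $z'=\bar z$. This means $f(z)=f(\bar z)=1$, which is excluded.

Let $(y,z)$ be a hole, so that $|y|\ge h+f(z)$. It is linked to all $(y',\bar z)$ where $y'$ arises from $\bar y$ by $m$ flips. If $|\bar y|\ge h-m$, flipping any $m$ ones gives $|y'|=2h-|y|\le h-1+f(\bar z)$. If $|\bar y|<h-m$, any $m$ flips give $|y'|\le h-1$. Thus $H_f$ is a $K$-pattern with

$$K=\binom{h-m}{m}\ge\beta\kappa .$$

As an illustration of (10), take $d=12$, $m=2$, $h=4$ and $f(z)=1-z_1$. This gives the $2\sum_{i\le4}\binom{11}i=1124$ vertices of the singleton pattern observed in [5], which belongs to the module with 11 determinant bits [6,7].

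### B. Patterns of 2-clusters

Let $m=1$. Write a vertex as $(i,y,z)$, where $i$ is one bit, $y$ has length $2h+6$, and $h$ is the largest integer with $2h+8\le\varepsilon d$. Now take a Boolean function with $f(\bar z)=f(z)$, which again leaves at least $N^{1-\varepsilon}$ free bits. Put

$$\varphi(y)=\min(|y|,|\bar y|),\qquad\psi(y,z)=\varphi(y)-f(z),$$

$$H_f'=\{(0,y,z):\psi\le h-1\}\cup\{(1,y,z):\psi\ge h+1\}. \tag{11}$$

The function $\psi$ is invariant under complementation and changes by at most 1 under a single flip. Hence there is no link between the two parts of (11). Within its own part, $(i,y,z)$ has exactly one neighbour, namely $(i,\bar y,\bar z)$. So $H_f'$ consists of 2-clusters.

A hole $(0,y,z)$ has $\psi\ge h$. Flipping any of the at least $h+3$ majority symbols of $y$ gives $\psi\ge h+1$. This includes the tied case, where $\varphi$ becomes $h+2$.

A hole $(1,y,z)$ has $\psi\le h$. If $\varphi(y)\ge h-1$, flipping any minority symbol gives $\psi\le h-1$. If $\varphi(y)\le h-2$, every flip in $y$ does so.

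After complementation, each of these flips gives a neighbour in $H'_f$. Thus $H_f'$ is a $K$-pattern with $K=h-1\ge\beta\kappa$.

The count $2\kappa$ in [5] concerns patterns in which the holes also form 2-clusters. Those patterns have $K=\kappa-1$ and are covered by Theorem 2 as well, but stability does not require this additional symmetry.

## V. Dependence on the influx $\lambda$

### A. Below the transition: Independent influx

Choose

$$L=\lceil d^\alpha\rceil,\quad T=\lfloor e^{d^\alpha}\rfloor,\quad q=\lfloor\sqrt d\rfloor,\quad R=\lceil4\alpha+10m+1\rceil .$$

Then $r$ and $c_0=42r/\beta$ depend only on $m,\varepsilon,\alpha$. Let $K\ge\beta\kappa$ and $\lambda_\pm=\kappa p_\pm$. We claim that, for a large enough constant $C_1$, the conditions

$$\kappa\ge C_1t,\qquad t_l+C_1\sqrt t\le\lambda_-\le\lambda_+\le\min\{3\lambda_-,\,t-C_1\sqrt t\} \tag{12}$$

imply (5) with $\eta\le1/100$. Note that (12) forces $t$ and $d$ to be large. Take

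$$W=1+\Big\lceil\frac{40rt}{\beta\lambda_-}\Big\rceil\le\frac{c_0t}{\lambda_-}\le\sqrt t .$$

*First condition.* Put $x=t/\lambda_-\ge1$. By (2), the lower tail in $\delta$ contributes at most $c_0xe^{-C_1^2x/8}$ to $W\delta$. If $\lambda_-\ge t/6$, the upper tail contributes at most $6c_0e^{-C_1^2/8}$. Otherwise $\lambda_+\le t/2$, and it contributes at most $\sqrt t\,e^{-t/32}$. All three bounds are uniformly small for large $C_1$.

*Second condition.* We have $(W-1)p_-\ge40rt/\beta\kappa$, and the right-hand side is at most 1. Hence $\pi\ge20rt/\beta\kappa\ge20rt/K$.

*Third condition.* Here $4W\kappa^4L^2=O(d^{5m+2\alpha})$, while $M$ is at least of order $d^{5m+2\alpha+1/2}$.

*Fourth condition.* We have $\Lambda\le2+9c_0t$ and $g\ge\min\{t/4,c_1\sqrt d\}$ for a constant $c_1>0$. Since $t\le\kappa\le(d+1)^m$, it follows that $\eta\le1/100$. This proves the claim.

Next we define the read-out. For each $z$ consider the layer $\{(y,z):|y|=h\}$ in case (10), or $\{(0,y,z):|y|=h\}$ in case (11). It lies inside the pattern if $f(z)=1$ and outside if $f(z)=0$. It has at least $2^h$ vertices. For large $d$ we can therefore greedily select $2L-1$ of them at pairwise Hamming distance above $2m$. These *test vertices* share $z$, so they are not linked, and they have no common neighbours.

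The map $\Phi$ reads $f(z)=1$ exactly if a majority of the test vertices have at most $t$ occupied neighbours. A wrong reading requires $L$ faulty test vertices. By Theorem 2, the probability of any wrong reading up to time $T$ is at most

$$(T+1)N\big(\eta^L+4^L\eta^L\big)\le2(T+1)N\,e^{-3L}\le e^{-L}. \tag{13}$$

Rule (P) is admissible with $p_-=p_+=p$. The start $X_0=H$ is always allowed. So is the sample of density $1/t$ when $\kappa\ge Ct^2$, because $\pi\le c_0t/\kappa\le1/t$. This proves Theorem 1(a) for rule (P).

### B. Below the transition: Fixed influx

We realize rule (I) by occupying the $I$ empty vertices with the smallest labels. The effective influx per neighbourhood is then

$$\lambda_s=\frac{\kappa I}{N-|X_s|},$$

and $\lambda\le\lambda_s\le2.3\lambda$ by (1). We show that the population regulates itself so that $\lambda_s$ stays below the transition.

Call an event *negligible* if its probability is at most $\exp(-N/d^{O(1)})$. For large $d$, a union of $O(T)$ negligible events has probability below $e^{-d^\alpha}$. By (1) and (2), outside a negligible event the influx at step $s+1$ contains all empty vertices with label at most $(\lambda_s-1)/\kappa$, and only vertices with label at most $(\lambda_s+1)/\kappa$.

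Put $\lambda^*=t-(C_1+1)\sqrt t$. Take $C$ much larger than $C_1$, so that $\lambda\le\lambda^*-\sqrt t$. Outside a negligible event $|X_0|\le2N/t$, and then $\lambda_0\le\lambda+3\le\lambda^*$. One step adds at most $I$ vertices, whence

$$\lambda_{s+1}-\lambda_s\le\frac{\lambda_s\lambda_{s+1}}\kappa\le\frac{6t^2}\kappa\le1 .$$

Suppose that $\lambda_s\ge\lambda^*$. Then $|X_s|=N(1-\lambda/\lambda_s)\ge N/\sqrt t$. A vertex of $X_s$ is removed if more than $t$ of its neighbours have labels at most $(\lambda^*-1)/\kappa$. By the normal approximation to the binomial law, this has probability at least some $\gamma=\gamma(C_1)>0$ once $C$ is large.

A single label changes the number of such vertices by at most $\kappa$. By McDiarmid's inequality [14], this number falls $x$ below its mean with probability at most $e^{-2x^2/N\kappa^2}$. Outside a negligible event, at least $\gamma N/2\sqrt t$ vertices are therefore removed. This exceeds $I\le N/Ct$, so $\lambda_{s+1}\le\lambda_s$.

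It follows that $\lambda_s\le\lambda^*+1$ for all $s\le T$. With probability at least $1-e^{-d^\alpha}$, the influx is thus admissible up to time $T$ with

$$\lambda_-=\lambda-1,\qquad\lambda_+=\min\{\lambda^*+2,\ 2.3\lambda+1\}.$$

These values satisfy (12). Together with (13), this proves Theorem 1(a) for rule (I).

### C. Above the transition: Loss of memory

We use path coupling [15]. Let $X$ and $X'=X\cup\{w\}$ be feasible, with $w\notin X$, and let $J$ be the influx into $X$.

Under rule (P), use the same labels for both copies. Under rule (I), use $J$ for both if $w\notin J$. If $w\in J$, replace $w$ in the influx into $X'$ by a uniform vertex $w'\notin X\cup J$. (If there is no such vertex, both graphs are completely filled.) In all cases the configurations after the influx are $Y=X\cup J$ and either $Y$ or $Y\cup\{w^*\}$, with $w^*=w$ or $w^*=w'$.

After selection, the copies can differ only at $w^*$ and at its neighbours in $Y$. We count these candidates.

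- If $w^*=w$, they are $w$, at most $t$ vertices of $X$, and the neighbours of $w$ in $J$. By (1), the mean number of the latter is at most $3\lambda$.
- The case $w^*=w'$ has probability at most $3\lambda/\kappa$. Here we count $w'$ and all its $\kappa$ neighbours.

The mean number of candidates is therefore at most $1+t+7\lambda\le8\lambda$.

A candidate is empty in both copies unless it has at most $t$ neighbours in $Y$. Specifying the case, $w^*$ and the candidate fixes the membership in $J$ of at most three vertices. Given this information, the number of its neighbours in $Y$ is a nonnegative constant plus a binomial or hypergeometric variable. The total mean is at least $(\kappa-3)p$ or $(\kappa-3)(I-3)/N$, hence at least $\lambda-6$. By (2), the mean number of differences after the step is at most

$$\theta=8\lambda\exp\Big[-\frac{(\lambda-6-t)^2}{2\lambda}\Big].$$

Let $t$ be large. For $t+2\sqrt{t\ln t}\le\lambda\le5t/4$ we get $\theta\le10t\cdot t^{-1.4}$. For $\lambda\ge5t/4$ we get $\theta\le8\lambda e^{-\lambda/60}$. In both cases $\theta\le1/2$.

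Subsets of feasible sets are feasible. Any two feasible sets are therefore joined, through their intersection, by a shortest path of single-vertex changes within the feasible sets. Composing the couplings along this path halves the mean Hamming distance in each step. After the first step both copies are feasible and differ at no more than $N$ vertices. They thus differ at time $s$ with probability at most $N2^{1-s}$. This proves Theorem 1(b). ∎

## VI. Growing connectivity: Static and dynamic patterns

In [5], static patterns were associated with $m=1$ and dynamic ones with $m=2$. Both kinds in fact exist for every $m$, and the ratio $t/\ln\kappa$ separates them.

**Corollary.** Consider rule (P) with $t_l=1$, $\lambda=t/2$ and $C\le t\le\kappa/C$. Let $X_0=H$ be any pattern of singletons and 2-clusters with $K\ge\beta\kappa$. Let $d\to\infty$ and $\sqrt\kappa\le s\le e^{d^\alpha}$.

(i) If $t/\ln\kappa\to\infty$, the occupation probability tends to 1 on $H$ and to 0 on the holes.

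(ii) If $t/\ln\kappa\to0$, every vertex has occupation probability at most $\kappa^{-1+o(1)}$. The mean number of non-isolated clones is at most $e^{-t/5}+o(1)$ times the mean population.

*Proof.* Condition (12) holds, and $\Pr[\mathcal G^c]\le e^{-d}$.

(i) A vertex $v\in H$ can be removed only if it has a defect neighbour or if the influx around it is atypical. The latter has probability at most $\delta$. So $x_s=\Pr[v\notin X_s]$ obeys

$$x_s\le(1-p)x_{s-1}+\delta+\eta+e^{-d},\qquad x_0=0 .$$

The last three terms are $o(1/\kappa)$, while $p\ge1/\kappa$. Hence $x_s\to0$. A hole is occupied with probability at most $\eta+e^{-d}$, which tends to 0.

(ii) In each step the influx alone overstimulates a given vertex with probability at least

$$\binom\kappa{t+1}p^{t+1}(1-p)^\kappa\ge e^{-3t}.$$

Put $\ell=\lceil3e^{3t}\ln\kappa\rceil=\kappa^{o(1)}$. An occupied vertex has either had a label at most $p$ in the last $\ell$ steps, or survived all of them. The latter has probability at most $\kappa^{-3}$. So one given vertex is occupied with probability at most $\ell p+\kappa^{-3}$, and two given vertices with probability at most $(\ell p)^2+2\kappa^{-3}$.

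A non-isolated clone is a defect, one of the at most $t$ occupied neighbours of a defect, or a member of a fully occupied 2-cluster of $H$. By (7), their mean number is at most

$$(t+1)N(Wp\eta+e^{-d})+N\kappa^{-2+o(1)} .$$

There are at least $0.45N$ holes, and each hole that is not faulty has more than $t$ occupied neighbours. By (6), $\langle|X_s|\rangle\ge tN/4\kappa$. The ratio of the two means is thus at most $3\Lambda\eta+o(1)$. Here $g=t/4$ for large $d$ and $\Lambda=O(t)$, so $3\Lambda\eta\le e^{-t/5}$. ∎

Part (ii) proves a quantitative form of the conjecture of Brede and Behn on isolated clones for this class of patterns. At high connectivity even a pattern of 2-clusters is expressed mostly as singletons. The clones are replaced again and again, while the stored information survives in the positions of the stable holes.

## VII. Conclusions

For large systems and wide enough windows, the window algorithm is a memory of nearly extensive capacity. It retains $N^{1-\varepsilon}$ bits for a superpolynomial time, under either influx rule and for any fixed number of mismatches. Patterns of idiotype–antiidiotype pairs are therefore not limited to logarithmic capacity. The memory is lost within a range $O(\sqrt{t\ln t})$ around $\lambda=t$. This establishes, in the regime considered, the threshold observed in [6], and it gives a quantitative form of the breaking of ergodicity expected there.

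The results have three limitations. The constants are large, so the much simulated case $d=12$ with window $[1,10]$ is not covered. Theorem 1 does not treat influxes within $C\sqrt t$ of the lower threshold or below it, nor upper thresholds comparable to $\kappa$. Finally, it concerns the retention of a prepared pattern. Which patterns arise from an empty graph, and how antigen could write information into them, remain open.
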